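\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\S{{\mathcal S}}
\def\F{{\mathcal F}}
\def\Exp{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\omu{{\overline \mu}}
\def\umu{{\underline \mu}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\hfill$\square$}

\title{A short proof of the rate of escape and central limit theorem for the supercritical Lamperti problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an adapted process on the half-line whose mean drift at $x$ is of order $x^{-\beta}$, $\beta\in[0,1)$, and directed away from the origin. Menshikov and Wade proved that it is transient, found sharp almost-sure bounds of order $t^{1/(1+\beta)}$, and obtained a central limit theorem for $\beta>0$. We give a short proof of all these results. Transience and the sharp bounds come together from one maximal inequality and two inductions along the trajectory, and the central limit theorem comes from one linear recursion. No jumps are truncated and no Markov property is used. The proof also needs fewer moments of the increments: in place of $2+2\beta+\eps$, it uses $1+\beta+\eps$ for the bounds and $2+\eps$ for the central limit theorem. The exponent $1+\beta$ cannot be improved. This answers a question of Menshikov and Wade.
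\end{abstract}

\section{Introduction}
\label{sec:intro}

Lamperti \cite{lamp1,lamp2,lamp3} initiated the study of processes $X=(X_t)_{t\in\Z^+}$ on $[0,\infty)$, where $\Z^+:=\{0,1,2,\ldots\}$, whose mean drift vanishes at infinity. Accounts of the theory that has grown from his work can be found in the monographs \cite{mpw,dkw}. Drifts of order $1/x$ at $x$ are critical for recurrence. This paper concerns the \emph{supercritical} case, in which the drift is about $\rho x^{-\beta}$ with $\rho>0$ and $\beta<1$. One then expects $X$ to follow the solution $u(t)=(\rho(1+\beta)t)^{1/(1+\beta)}$ of the equation $u'=\rho u^{-\beta}$.

For Markov processes with all moments bounded, Lamperti \cite{lamp2} showed that $X_t/u(t)\to1$ in probability, and Voit \cite{voit} obtained almost-sure convergence for a class of birth-and-death chains. Menshikov and Wade \cite{mw} proved sharp almost-sure bounds, a strong law and a central limit theorem for general adapted processes. Limit theorems for other drift functions are given by Keller, Kersting and R\"osler \cite{kkr} for stochastic difference equations with square-integrable noise, and by Denisov, Korshunov and Wachtel \cite{dkw} for Markov chains.

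The discrete-time proofs known to us first transform $X$ so as to make its drift nearly constant. In \cite{mw} the transformed process is $X_t^{1+\beta}$. The moments of its increments have to be estimated by Taylor expansion, with large and small jumps treated separately, and the estimates have to be sharpened for the central limit theorem. Transience is needed as an input, and is proved by a similar analysis of a second function of $X$.

Our aim is to show that this work can be avoided. We take the Doob decomposition of $X$ itself, and raise only the \emph{predictable part} to the power $1+\beta$. The increments of the predictable part are just the drifts, so there are no jumps to control, and convexity takes the place of Taylor expansion. Transience is then a consequence of the lower bound.

The closest earlier argument that we know is in continuous time. Pilipenko and Proske \cite[Section 3]{pp} compare, path by path, an integral equation having exact power drift and a small additive perturbation with the unperturbed equation. For stable noise they also obtain transience, by restarting at a high level and confining the noise to an envelope \cite[Example 1]{pp}. We use the same two ideas. For decreasing drift their comparison runs over geometric blocks of time and uses an auxiliary solution of the equation. Here it is replaced by a one-step induction, which needs only a one-sided bound on the drift. The sources of the other ingredients are given in Section \ref{outline}.

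\section{Model, results, and discussion}
\label{sec:model}

\subsection{The model and main results}

We work in the setting of \cite{mw}, except that $X_0$ need not be bounded.
\begin{itemize}
\item[(A0)] The process $X=(X_t)_{t\in\Z^+}$ is adapted to a filtration $(\F_t)_{t\in\Z^+}$ and has values in an unbounded set $\S\subseteq[0,\infty)$.
\item[(A1)] With probability one, $\limsup_{t\to\infty}X_t=\infty$.
\end{itemize}
Put $\Delta_t:=X_{t+1}-X_t$. Our moment condition is that, for constants $\gamma>1$ and $B\in(0,\infty)$,
\begin{equation}
\label{moments}
\Exp[\,|\Delta_t|^\gamma\mid\F_t]\le B,\ \text{a.s., for all } t\in\Z^+.
\end{equation}
Let $D_t:=\Exp[\Delta_t\mid\F_t]$ be the drift, and let $\umu_1,\omu_1:\S\to\R$ be any non-random functions such that
\begin{equation}
\label{muprop}
\umu_1(X_t)\le D_t\le\omu_1(X_t),\ \text{a.s., for all } t\in\Z^+.
\end{equation}
The functions with these names in \cite{mw} satisfy (\ref{muprop}), which is the only property of them that we use. For a time-homogeneous Markov process, both can be taken to be $\Exp[\Delta_t\mid X_t=x]$. Finally, set
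\[ \lambda(c,\beta):=(c(1+\beta))^{1/(1+\beta)}. \]

The first theorem gives the rate of escape.

\begin{theo}
\label{bounds}
Let $\beta\in[0,1)$. Assume (A0), and (\ref{moments}) with some $\gamma>1+\beta$.
\begin{itemize}
\item[(i)] If (A1) holds and $\liminf_{x\to\infty}x^\beta\umu_1(x)\ge a$ for some $a\in(0,\infty)$, then
\[ \liminf_{t\to\infty}\frac{X_t}{t^{1/(1+\beta)}}\ge\lambda(a,\beta),\ \text{a.s.} \]
In particular, $X_t\to\infty$ a.s.
\item[(ii)] If $\limsup_{x\to\infty}x^\beta\omu_1(x)\le A$ for some $A\in(0,\infty)$, then
\[ \limsup_{t\to\infty}\frac{X_t}{t^{1/(1+\beta)}}\le\lambda(A,\beta),\ \text{a.s.} \]
\end{itemize}
\end{theo}

The two parts together give the sharp bounds of \cite[Theorem 2.3]{mw}, where $\gamma>2+2\beta$ is assumed. Part (i) also contains the transience result \cite[Theorem 2.1]{mw}, and part (ii) removes the logarithmic factor from \cite[Theorem 2.2]{mw}. The case $a=A$ is the strong law \cite[Theorem 2.4]{mw}, again with fewer moments.

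\begin{theo}
\label{lln}
Let $\beta\in[0,1)$ and $\rho\in(0,\infty)$. Assume (A0), (A1), and (\ref{moments}) with some $\gamma>1+\beta$. If $x^\beta\umu_1(x)$ and $x^\beta\omu_1(x)$ both tend to $\rho$ as $x\to\infty$, then $t^{-1/(1+\beta)}X_t\to\lambda(\rho,\beta)$ a.s.
\end{theo}

The next theorem is \cite[Theorem 2.5]{mw}, with $\gamma>2$ in place of $\gamma>2+2\beta$. We write $\mathcal N(0,v)$ for the centred normal law with variance $v$.

\begin{theo}
\label{clt}
Let $\beta\in(0,1)$ and $\rho,\sigma^2\in(0,\infty)$. Assume (A0), (A1), and (\ref{moments}) with some $\gamma>2$. Assume also that, as $x\to\infty$,
\begin{equation}
\label{fine}
\umu_1(x)=\rho x^{-\beta}+o(x^{-(1+\beta)/2}),\qquad
\omu_1(x)=\rho x^{-\beta}+o(x^{-(1+\beta)/2}),
\end{equation}
and that $\Exp[\Delta_t^2\mid\F_t]\to\sigma^2$ a.s.\ as $t\to\infty$. Then
\[ \frac{X_t-\lambda(\rho,\beta)t^{1/(1+\beta)}}{t^{1/2}}\tod
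\mathcal N\Big(0,\ \sigma^2\,\frac{1+\beta}{1+3\beta}\Big). \]
\end{theo}

\subsection{Further remarks on the moment condition; an example}

It is asked in \cite[Section 2.3]{mw} whether the sharp bounds survive a weakening of the moment condition. Theorem \ref{bounds} shows that they do. The following example shows that Theorems \ref{bounds}(i) and \ref{lln} fail when $\gamma=1+\beta$. Rare jumps to the origin are used for a similar purpose in \cite{dkw2}.

Consider the Markov chain on $\Z^+$ that moves from $0$ to $1$, and from $x\ge1$ moves to $x+1$ with probability $\frac12x^{-\beta}$, moves to $0$ with probability $\frac14x^{-1-\beta}$, and otherwise stays at $x$. Its drift at $x\ge1$ is exactly $\frac14x^{-\beta}$, and $\Exp[\,|\Delta_t|^{1+\beta}\mid\F_t]\le1$. When it leaves $x\ge1$, it goes to $x+1$ with probability $2x/(2x+1)$. The product of these probabilities over $x\ge1$ is zero, so the chain is irreducible and recurrent. Hence (A1) holds, but $X_t=0$ infinitely often, a.s.

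\subsection{Open problems and paper outline}

We do not describe the fluctuations of $X$ when $1+\beta<\gamma\le2$. For stochastic differential equations with stable noise, a stable limit theorem is proved in \cite{mps}, and it would be interesting to have an analogue in the present setting. Nor do we address the question, raised in \cite{mw}, of what happens when (\ref{fine}) fails.

Section \ref{exam} revisits the two applications in \cite{mw}. The proofs are in Section \ref{sec:proofs}.

\section{Applications}
\label{exam}

\subsection{Birth-and-death chains}

Let $X$ be a Markov chain on $\Z^+$ that steps from $0$ to $1$, and from $x\ge1$ steps right with probability $r_x>0$, steps left with probability $\ell_x>0$, and otherwise stays put. The jumps are bounded, and irreducibility gives (A1). Let $\beta\in(0,1)$. If $x^\beta(r_x-\ell_x)\to\rho\in(0,\infty)$, then Theorem \ref{lln} applies, and we recover the strong law of Voit \cite[Theorem 2.11]{voit} for such chains. If moreover $r_x-\ell_x$ has the expansion (\ref{fine}) and $r_x+\ell_x\to\sigma^2>0$, then Theorem \ref{clt} applies, since $X_t\to\infty$. This is \cite[Theorem 3.1]{mw}.

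\subsection{Non-homogeneous random walk on $\R^d$}

Let $(\zeta_t)_{t\in\Z^+}$ be a time-homogeneous Markov process on an unbounded set $\Sigma\subseteq\R^d$, and write $\hat\bx:=\bx/\|\bx\|$. The following result was proved for $\gamma>2+2\beta$ in \cite[Theorem 3.2]{mw}.

\begin{theo}
\label{rw}
Let $\beta\in(0,1)$, $\rho\in(0,\infty)$ and $\gamma>1+\beta$. Assume that $\limsup_{t\to\infty}\|\zeta_t\|=\infty$ a.s., that $\Exp[\,\|\zeta_{t+1}-\zeta_t\|^\gamma\mid\zeta_t=\bx]$ is bounded over $\bx\in\Sigma$, and that
\[ \Exp[(\zeta_{t+1}-\zeta_t)\cdot\hat\bx\mid\zeta_t=\bx]=(\rho+o(1))\|\bx\|^{-\beta},\ \text{as }\|\bx\|\to\infty. \]
Then $t^{-1/(1+\beta)}\|\zeta_t\|\to\lambda(\rho,\beta)$ a.s.
\end{theo}

\section{Proofs of theorems}
\label{sec:proofs}

\subsection{Overview of the proofs}
\label{outline}

Lemma \ref{tube} says that, with high probability, the martingale part of $X$ stays forever below a small multiple of a solution of $h'=ch^{-\beta}$ started high enough. It is an instance of the H\'ajek--R\'enyi--Chow inequality \cite{chow}, combined with a moment estimate of von Bahr--Esseen type \cite{vbe}, and we include its proof. On this event the rest of the proof of Theorem \ref{bounds} is deterministic.

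For Theorem \ref{clt} we linearize the drift about the curve given by the strong law. The resulting recursion is of a kind familiar in stochastic approximation \cite{fabian}, and its continuous-time form appears as a heuristic in \cite[Section 1]{mps}. Because $x^{-\beta}$ is decreasing, the recursion does not amplify errors, and it is enough to add them up.

Apart from the maximal inequality for nonnegative supermartingales, the only result that we quote is the martingale central limit theorem, in the following form \cite[Theorem 35.12]{bill}. For each $t$, let $(\eta_{t,s})_{1\le s\le t}$ be square-integrable martingale differences with respect to $(\F_s)$. Suppose that, as $t\to\infty$,
\begin{equation}
\label{mclt}
\sum_{s=1}^t\Exp[\eta_{t,s}^2\mid\F_{s-1}]\to v\ \text{in probability},\qquad
\sum_{s=1}^t\Exp[\eta_{t,s}^2\1\{|\eta_{t,s}|\ge\eps\}]\to0,
\end{equation}
for a constant $v>0$ and every $\eps>0$. Then $\sum_{s=1}^t\eta_{t,s}\tod\mathcal N(0,v)$.

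Throughout, we write
\[ p:=1+\beta,\qquad q:=\min\{\gamma,2\}\in(p,2],\qquad b:=B^{1/\gamma},\qquad \xi_{t+1}:=\Delta_t-D_t. \]
By (\ref{moments}) and the inequalities of Jensen and Minkowski, a.s.,
\begin{equation}
\label{noise}
|D_t|\le b,\qquad \Exp[\xi_{t+1}\mid\F_t]=0,\qquad \Exp[\,|\xi_{t+1}|^r\mid\F_t]\le(2b)^r\quad(0<r\le\gamma).
\end{equation}
After discarding a null set, we may assume that (\ref{muprop}) and the bound $|D_t|\le b$ hold for all $t$ simultaneously.

\subsection{Proof of Theorem \ref{bounds}}

Given an a.s.\ finite stopping time $\tau$, decompose $X_{\tau+n}=Z_n+M_n$, where
\[ Z_n:=X_\tau+\sum_{k=0}^{n-1}D_{\tau+k},\qquad M_n:=\sum_{k=1}^n\xi_{\tau+k}. \]
Given also $c,L>0$ and $\eps\in(0,1)$, define
\[ h_n:=(L^p+pcn)^{1/p},\qquad G:=\{|M_n|\le\eps h_n\text{ for all }n\in\Z^+\}. \]
The sequence $h_n$ increases from $h_0=L$, and $h_n\sim\lambda(c,\beta)n^{1/p}$ as $n\to\infty$.

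\begin{lm}
\label{tube}
For fixed $c$ and $\eps$, we have $\Pr[G]\to1$ as $L\to\infty$, uniformly in $\tau$.
\end{lm}
\proof
Since $1<q\le2$, the function $f(x):=|x|^q$ satisfies $|f'(x+y)-f'(x)|\le2q|y|^{q-1}$. Integrating gives $f(x+y)\le f(x)+f'(x)y+2|y|^q$. The relations (\ref{noise}) remain true with $\tau+n$ in place of $t$, as one sees by splitting according to the value of $\tau$. Hence, with $C:=2(2b)^q$,
\[ \Exp[\,|M_{n+1}|^q\mid\F_{\tau+n}]\le|M_n|^q+C. \]
As $h_n$ is increasing, it follows that
\[ V_n:=h_n^{-q}|M_n|^q+C\sum_{k>n}h_k^{-q} \]
is a nonnegative supermartingale; the series converges because $q>p$. If $G$ fails, then $\sup_nV_n>\eps^q$. So the maximal inequality gives
\[ 1-\Pr[G]\le\eps^{-q}V_0=C\eps^{-q}\sum_{k\ge1}(L^p+pck)^{-q/p}, \]
which tends to $0$ as $L\to\infty$, by dominated convergence. \qed

\medskip
Both parts of the theorem now follow from the convexity inequality
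\begin{equation}
\label{convex}
y^p\ge x^p+px^\beta(y-x)\qquad(x,y>0).
\end{equation}

\noindent{\bf Proof of Theorem \ref{bounds}(i).}
Fix $c\in(0,a)$, and $\eps$ so small that $c(1+\eps)^\beta<a$. Take any $L$ large enough that
\[ \umu_1(x)\ge c(1+\eps)^\beta x^{-\beta}\quad\text{whenever }x\ge(1-\eps)L. \]
Let $\tau:=\min\{t:X_t\ge L\}$, which is a.s.\ finite by (A1). We claim that, on $G$, $Z_n\ge h_n$ for all $n$.

This is true for $n=0$. If it is true for $n$, then $|M_n|\le\eps Z_n$, and so
\[ (1-\eps)L\le X_{\tau+n}\le(1+\eps)Z_n. \]
Therefore $Z_{n+1}-Z_n=D_{\tau+n}\ge cZ_n^{-\beta}>0$, and (\ref{convex}) gives
\[ Z_{n+1}^p\ge Z_n^p+pc\ge h_n^p+pc=h_{n+1}^p. \]
This proves the claim.

Thus, on $G$, $X_{\tau+n}\ge(1-\eps)h_n$ for all $n$, whence
\[ \liminf_{t\to\infty}t^{-1/p}X_t\ge(1-\eps)\lambda(c,\beta). \]
This last event does not involve $L$, so by Lemma \ref{tube} it has probability one. Now let $\eps\downarrow0$ and then $c\uparrow a$, along sequences. \qed

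\medskip
\noindent{\bf Proof of Theorem \ref{bounds}(ii).}
Fix $c>A$, and $\eps$ so small that $c(1-\eps)^\beta>A$. Take any $L$ large enough that
\[ \omu_1(x)\le c(1-\eps)^\beta x^{-\beta}\quad\text{whenever }x\ge(1-\eps)L. \]
Let $\tau:=0$, and work on $G$. If $Z_n\ge h_{n+1}$, then $X_n\ge(1-\eps)h_{n+1}$, and so
\[ Z_{n+1}-Z_n=D_n\le ch_{n+1}^{-\beta}\le h_{n+1}-h_n, \]
where the last step is (\ref{convex}) with $x=h_{n+1}$ and $y=h_n$. If instead $Z_n<h_{n+1}$, then $Z_{n+1}-h_{n+1}<D_n\le b$. In both cases,
\[ Z_{n+1}-h_{n+1}\le\max\{Z_n-h_n,\,b\}. \]
By induction, $Z_n-h_n\le\max\{X_0,b\}$ for all $n$. Hence $X_n\le(1+\eps)h_n+\max\{X_0,b\}$, and
\[ \limsup_{t\to\infty}t^{-1/p}X_t\le(1+\eps)\lambda(c,\beta). \]
As before, Lemma \ref{tube} shows that this event has probability one. Let $\eps\downarrow0$ and then $c\downarrow A$. \qed

\subsection{Proof of Theorem \ref{clt}}

Put $\alpha:=\beta/p$ and, for $t\ge1$,
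\[ u_t:=(p\rho t)^{1/p},\qquad Y_t:=\sum_{s=1}^t(s/t)^\alpha\xi_s,\qquad R_t:=X_t-u_t-Y_t. \]
Note that $u_t=\lambda(\rho,\beta)t^{1/p}$. It suffices to show that $t^{-1/2}R_t\to0$ in probability, and that $t^{-1/2}Y_t$ has the stated normal limit.

\paragraph{The remainder.}
Fix a trajectory on which $X_t\sim u_t$. By Theorem \ref{lln}, almost every trajectory is of this kind. The $o(\cdot)$ terms below may depend on the trajectory. Since $X_t^{p/2}$ is of order $t^{1/2}$, (\ref{muprop}) and (\ref{fine}) give $D_t=\rho X_t^{-\beta}+o(t^{-1/2})$. Also $u_{t+1}-u_t=\rho u_t^{-\beta}+O(t^{-1})$. By the mean value theorem, for large $t$,
\[ D_t-(u_{t+1}-u_t)=-\frac{\alpha_t}{t}(X_t-u_t)+o(t^{-1/2}), \]
where $\alpha_t:=\rho\beta t\,\theta_t^{-p}$ for some $\theta_t$ between $X_t$ and $u_t$. In particular, $\alpha_t\ge0$ and $\alpha_t\to\alpha$. On the other hand,
\[ Y_{t+1}=\Big(\frac{t}{t+1}\Big)^\alpha Y_t+\xi_{t+1}=\Big(1-\frac{\alpha+o(1)}{t}\Big)Y_t+\xi_{t+1}. \]
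Since $X_{t+1}=X_t+D_t+\xi_{t+1}$, the noise cancels on subtraction, leaving
\[ R_{t+1}=\Big(1-\frac{\alpha_t}{t}\Big)R_t+o(w_t),\qquad\text{where }w_t:=t^{-1}|Y_t|+t^{-1/2}. \]
For large $t$ the coefficient of $R_t$ lies in $[0,1]$, so $|R_{t+1}|\le|R_t|+o(w_t)$. The sums $W_t:=\sum_{s=1}^tw_s$ diverge, and therefore $R_t/W_t\to0$ a.s.

By (\ref{noise}) and orthogonality of martingale differences, $\Exp[Y_s^2]\le4b^2s$. Hence $\Exp[w_s]\le(2b+1)s^{-1/2}$ and $\Exp[W_t]\le2(2b+1)t^{1/2}$. So $t^{-1/2}W_t$ is bounded in probability, and $t^{-1/2}R_t\to0$ in probability.

\paragraph{The main term.}
We check (\ref{mclt}) for $\eta_{t,s}:=t^{-1/2}(s/t)^\alpha\xi_s$. As $\beta>0$, we have $D_t\to0$ a.s., and so $\Exp[\xi_{t+1}^2\mid\F_t]=\Exp[\Delta_t^2\mid\F_t]-D_t^2\to\sigma^2$ a.s. Thus, a.s.,
\[ \sum_{s=1}^t\Exp[\eta_{t,s}^2\mid\F_{s-1}]
=\frac1t\sum_{s=1}^t\Big(\frac st\Big)^{2\alpha}\Exp[\xi_s^2\mid\F_{s-1}]
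\to\frac{\sigma^2}{1+2\alpha}=\sigma^2\,\frac{1+\beta}{1+3\beta}. \]
By (\ref{noise}), the second sum in (\ref{mclt}) is at most
\[ \eps^{2-\gamma}\sum_{s=1}^t\Exp[\,|\eta_{t,s}|^\gamma]\le\eps^{2-\gamma}(2b)^\gamma\,t^{1-\gamma/2}, \]
which tends to $0$ because $\gamma>2$. Since $\sum_{s=1}^t\eta_{t,s}=t^{-1/2}Y_t$, the proof is complete. \qed

\begin{rmk}
The assumption $\beta>0$ was used only to get $D_t\to0$. For $\beta=0$ we have $D_t\to\rho$ instead. If $\sigma^2>\rho^2$, the same proof then gives $t^{-1/2}(X_t-\rho t)\tod\mathcal N(0,\sigma^2-\rho^2)$.
\end{rmk}

\subsection{Proof of Theorem \ref{rw}}

Take $X_t:=\|\zeta_t\|$ and $\F_t:=\sigma(\zeta_0,\ldots,\zeta_t)$. The triangle inequality gives (\ref{moments}). For $\bx\neq\mathbf 0$ and any $\by\in\R^d$,
\[ 0\le\|\bx+\by\|-\|\bx\|-\by\cdot\hat\bx\le\min\Big\{2\|\by\|,\ \frac{\|\by\|^2}{2\|\bx\|}\Big\}\le2\|\by\|^q\|\bx\|^{1-q}, \]
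where the second bound in the minimum follows from $2\|\bx\|\,\|\bx+\by\|\le\|\bx\|^2+\|\bx+\by\|^2$. Apply this with $\by=\zeta_{t+1}-\zeta_t$. Since $q-1>\beta$, we obtain $\Exp[\Delta_t\mid\zeta_t=\bx]=(\rho+o(1))\|\bx\|^{-\beta}$. Let $\umu_1(x)$ and $\omu_1(x)$ be the infimum and supremum of this expectation over $\bx\in\Sigma$ with $\|\bx\|=x$. Then (\ref{muprop}) holds and Theorem \ref{lln} applies. \qed

\end{document}
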